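\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{A cubic focus of order twelve by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show, by a calculation that can be checked with pencil and paper, that there is a complex plane cubic system whose first nonzero focal value is the twelfth.
\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e's center problem concerns plane systems
\begin{equation}\label{eSystem}
\dot x = y+q(x,y),\qquad \dot y=-x-p(x,y),
\end{equation}
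where $p$ and $q$ have no constant or linear terms. For each such system there is a formal series $F=x^2+y^2+\cdots$ whose derivative along the system has the form
\begin{equation}\label{eFocal}
\dot F=\sum_{j\ge1}s_j\,(x^{2j+2}+y^{2j+2}).
\end{equation}
The {\sl focal values} $s_j$ depend polynomially on the coefficients of $p$ and $q$, which we take to be complex, as in \cite{BK}. The origin is a {\sl center} if every $s_j$ is zero, and a {\sl focus of order $n$} if $s_n$ is the first one that is not.

Let $m(d)$ be the least $m$ such that $s_1=\dots=s_m=0$ forces a center whenever $p$ and $q$ have degree at most $d$. It is finite by Hilbert's Basis Theorem. Classically $m(2)=3$, and the work of \.Zo\l\c adek \cite{Zoladek} and Christopher \cite{Christopher} gives $m(3)\ge11$. Graf von Bothmer and Kr\"oker \cite{BK} showed that $m(3)\ge12$, and more precisely that $s_{12}\notin\rad(s_1,\dots,s_{11})$.

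This note gives a proof of their result that needs no computer.

The proof in \cite{BK} starts from a system over $\mathbb F_{29}$ found in a search of $1246$ CPU-days. A program evaluates twelve focal values and the rank of an $11\times14$ Jacobian matrix, and a theorem of Schreyer \cite{Schreyer} then lifts the system to characteristic zero. A different line of work perturbs Darboux centers. It has produced twelve small limit cycles \cite{YT,GGT}, and Li, Tian and Yu \cite{LTY} have recently obtained a real focus of order thirteen, which is more than we prove here. These arguments rest on large symbolic computations, and the last one also on interval arithmetic.

We work instead in the coordinates $z=x+iy$, $w=x-iy$ with the vector fields
\begin{equation}\label{eFamily}
X=(z+a_1z^2+a_2z^3+w^3)\,\partial_z-w\,(1+b_1z+b_2z^2)\,\partial_w .
\end{equation}
They are unchanged when $w$ is multiplied by a cube root of unity, and so only every third focal value gives a condition. Eleven equations thus become three, and all of them come from one short recursion. We solve them modulo $17$ with
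\[
\dot z=z+2z^2-2z^3+w^3,\qquad \dot w=-w\,(1+z+2z^2)
\]
and apply Hensel's Lemma. The whole calculation, including every intermediate value, is Table~\ref{tTable}.

Two ingredients are borrowed. Up to a scaling of the coefficients, \eqref{eFamily} is the family whose centers and foci were studied by Sadovskii \cite{Sadovskii}. As we recall it, his paper already obtains foci of order twelve in this family by computer algebra. We could consult only its opening, and we claim no novelty for the existence of these foci. The idea of lifting a focus from a finite field is taken from \cite{BK}. What we add is an example for which the complete verification is short enough to print. It was found by trial modulo small primes; the proof does not depend on this.

\section{The Proof}

\begin{notation}
Let $X$ be as in \eqref{eFamily}. For $H\in\CC[[z,w]]$ we write $\ord H$ for the degree of the lowest homogeneous part of $H$, with $\ord 0=\infty$. A series $G=zw+(\text{terms of degree}\ge3)$ is {\sl admissible} if either $X(G)=0$, or the lowest homogeneous part of $X(G)$ contains a power of $zw$ with nonzero coefficient.
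\end{notation}

We need two standard facts, and include their proofs.

\begin{lem}[Hensel]\label{lHensel}
Let $\ZZ_p$ be the ring of $p$-adic integers and $f=(f_1,\dots,f_n)$ with $f_j\in\ZZ_p[t_1,\dots,t_n]$. If $f(0)\equiv0 \bmod p$ and the Jacobian matrix $J$ of $f$ at $0$ is invertible modulo $p$, then $f$ has a zero in $(p\ZZ_p)^n$.
\end{lem}

\begin{proof}
The polynomial map $t\mapsto t-J^{-1}f(t)$ has coefficients in $\ZZ_p$, constant term divisible by $p$, and no linear term. It is therefore a contraction of $(p\ZZ_p)^n$, and its fixed point is a zero of $f$.
\end{proof}

\begin{lem}\label{lOrder}
The number $\ord X(G)$ is the same for all admissible $G$.
\end{lem}

\begin{proof}
Suppose that $F$ and $G$ are admissible and $\ord X(G)<\ord X(F)$. Since $F^n=(zw)^n+\cdots$, we can choose a power series $\varphi$ term by term so that $H=G-\varphi(F)$ contains no power of $zw$. The series $X(H)=X(G)-\varphi'(F)X(F)$ has the same lowest part as $X(G)$. In particular $H\ne0$.

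The linear part of $X$ multiplies $z^kw^l$ by $k-l$. Hence it maps the lowest part of $H$ to a nonzero form containing no power of $zw$. This form is the lowest part of $X(H)$, which contradicts the admissibility of $G$.
\end{proof}

We now construct an admissible series of the shape
\[
G=\sum_{l=1,4,7,\dots}\ \sum_{k\ge0}c_{k,l}\,z^kw^l .
\]
Coefficients with any other indices are zero. Only the same exponents $l$ occur in $X(G)$, and the coefficient of $z^kw^l$ there is $(k-l)c_{k,l}+r_{k,l}$, where
\begin{equation}\label{eR}
\begin{split}
r_{k,l}={}&\bigl((k-1)a_1-lb_1\bigr)c_{k-1,l}+\bigl((k-2)a_2-lb_2\bigr)c_{k-2,l}\\
&+(k+1)c_{k+1,l-3}.
\end{split}
\end{equation}
Proceeding by increasing $l$, and for each $l$ by increasing $k$, we put
\begin{equation}\label{eC}
c_{1,1}=1,\qquad c_{l,l}=0\quad(l>1),\qquad c_{k,l}=\frac{r_{k,l}}{l-k}\quad(k\ne l).
\end{equation}
Then $c_{0,1}=r_{1,1}=0$, so $G=zw+\cdots$ and
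\begin{equation}\label{eG}
X(G)=\sum_{n\ge1}g_n\,(zw)^{3n+1},\qquad g_n:=r_{3n+1,3n+1}\in\QQ[a_1,a_2,b_1,b_2].
\end{equation}

\begin{cor}\label{cTwelve}
If $g_1=g_2=g_3=0$ and $g_4\ne0$ at a point of $\CC^4$, then the corresponding field $-iX$ is a cubic system \eqref{eSystem} with a focus of order $12$.
\end{cor}

\begin{proof}
With $z=x+iy$ and $w=x-iy$, the linear part of $-iX$ is $y\,\partial_x-x\,\partial_y$, as required. The series $F$ of \eqref{eFocal} is admissible, because $x^2+y^2=zw$ and the coefficient of $(zw)^n$ in $x^{2n}+y^{2n}$ is $2\binom{2n}{n}4^{-n}\ne0$. By Lemma~\ref{lOrder} and \eqref{eG} we have $\ord X(F)=\ord X(G)=26$. So the first nonzero $s_j$ has $2j+2=26$.
\end{proof}

\begin{thm}
There is a complex cubic system with $s_1=\dots=s_{11}=0$ and $s_{12}\ne0$. Hence $s_{12}\notin\rad(s_1,\dots,s_{11})$ and $m(3)\ge12$.
\end{thm}

\begin{proof}
To compute $g_1,\dots,g_4$ we need the recursion only for $l=1,4,7,10,13$ and $k\le17,16,15,14,13$ respectively. In this range $|l-k|\le16$. Thus no polynomial involved has a denominator divisible by $17$, and we may reduce modulo $17$.

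At the point $P=(a_1,a_2,b_1,b_2)=(2,-2,1,2)$, formula \eqref{eR} reads
\begin{equation}\label{eValue}
r_{k,l}=(2k-2-l)\,c_{k-1,l}-2(k+l-2)\,c_{k-2,l}+(k+1)\,c_{k+1,l-3}.
\end{equation}
Together with \eqref{eC} this gives the first block of Table~\ref{tTable}. For example,
\[
g_1\equiv2\cdot7-12\cdot1+5\cdot3\equiv0,\qquad
g_4\equiv11\cdot10-48\cdot11+14\cdot6\equiv6 .
\]
We read off
\begin{equation}\label{ePoint}
(g_1,g_2,g_3,g_4)(P)\equiv(0,0,0,6)\pmod{17}.
\end{equation}

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{2.6pt}
\setlength{\fboxsep}{1.5pt}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cr|*{18}{c}}
 &$l\backslash k$&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17\\
\hline
$P$&1&0&1&16&12&12&3&5&11&9&3&1&16&7&3&3&16&0&15\\
 &4&13&16&1&7&\fbox{0}&0&4&5&5&8&6&4&5&7&14&5&0\\
 &7&12&9&16&3&5&10&6&\fbox{0}&16&0&15&0&9&7&7&6\\
 &10&6&12&6&11&11&0&8&14&2&9&\fbox{0}&13&4&6&6\\
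 &13&14&0&7&10&1&10&0&5&7&2&4&11&10&\fbox{6}\\
\hline
$v_1$&1&0&0&0&9&13&11\\
 &4&0&0&13&5&\fbox{7}\\
\hline
$v_2$&1&0&0&0&9&11&11&10&8&3&11\\
 &4&0&11&4&0&\fbox{0}&8&16&6&11\\
 &7&4&11&1&16&15&7&2&\fbox{9}\\
\hline
$v_3$&1&0&0&16&0&11&14&15&6&2&12&16&5&9&2\\
 &4&0&5&13&16&\fbox{0}&8&6&13&10&8&8&9&9\\
 &7&8&12&7&15&12&1&8&\fbox{0}&6&5&4&5\\
 &10&8&4&12&9&9&3&16&7&6&11&\fbox{15}\\
\hline
\end{tabular}
\medskip
\caption{The $c_{k,l}$ at $P$, and their derivatives along $v_1,v_2,v_3$, modulo $17$. A box shows $r_{l,l}$ or its derivative. Since $c_{l,l}=0$ there, a boxed position counts as $0$ in later steps.}
\label{tTable}
\end{table}

Next, let a prime denote the derivative at $P$ in a given direction. Differentiating \eqref{eR} and \eqref{eC} gives $c'_{l,l}=0$ and $c'_{k,l}=r'_{k,l}/(l-k)$ for $k\ne l$. Here $r'_{k,l}$ is the right side of \eqref{eValue} with $c'$ in place of $c$, plus a term $e_{k,l}$ that depends on the direction. We use three directions:
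\begin{align*}
v_1&=(0,0,0,1), & e_{k,l}&=-l\,c_{k-2,l},\\
v_2&=(1,0,1,0), & e_{k,l}&=(k-1-l)\,c_{k-1,l},\\
v_3&=(1,2,0,-3), & e_{k,l}&=(k-1)\,c_{k-1,l}+(2k-4+3l)\,c_{k-2,l}.
\end{align*}
They give the other three blocks of the table. For example, along $v_3$,
\[
g_3'\equiv(8\cdot11-36\cdot6+11\cdot5)+(9\cdot9+46\cdot2)\equiv15 .
\]
The boxed entries show that the polynomials $f_n(t)=g_n(P+t_1v_1+t_2v_2+t_3v_3)$, $n=1,2,3$, have at $t=0$ the Jacobian matrix
\[
J\equiv\begin{pmatrix}7&0&0\\ {*}&9&0\\ {*}&{*}&15\end{pmatrix}\pmod{17},
\]
which is invertible modulo $17$.

By \eqref{ePoint} and Lemma~\ref{lHensel}, the polynomials $g_1,g_2,g_3$ have a common zero $\tilde P\in\ZZ_{17}^4$ with $\tilde P\equiv P$. Then $g_4(\tilde P)\equiv6$, so $g_4(\tilde P)\ne0$. The coordinates of $\tilde P$ generate a finitely generated field extension of $\QQ$, and any such field embeds in $\CC$. As the $g_n$ have rational coefficients, the image of $\tilde P$ in $\CC^4$ satisfies the hypotheses of Corollary~\ref{cTwelve}.
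\end{proof}

As in \cite{BK}, one obtains a whole family of such foci. An irreducible component of $V(s_1,\dots,s_{11})\subset\CC^{14}$ through our system has codimension at most $11$, and $s_{12}\ne0$ on a dense open subset of it.

\end{document}
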